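\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ball}{\mathbb{B}_n}
\newcommand{\ee}{\mathbf{e}}

\title{The two-point Schwarz--Pick lemma for harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For harmonic functions $u$ from the unit ball of $\mathbb{R}^n$ into $(-1,1)$, we find the best bound for $|u(x)-u(y)|$ in terms of the hyperbolic distance between $x$ and $y$, for every dimension and every distance. Liu's gradient inequality is the limiting case $y\to x$.
\end{abstract}

\maketitle

\section{Introduction}

The classical Schwarz--Pick lemma has an infinitesimal form and a two-point form. Liu \cite{Liu22} found a sharp infinitesimal version for bounded harmonic functions on the unit ball $\ball$ of $\mathbb{R}^n$. Here we prove the sharp two-point version. That is, we determine
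\[
\Omega_n(d):=\sup\{|u(x)-u(y)| : u\colon\ball\to(-1,1)\text{ harmonic},\ d_h(x,y)=d\},\qquad d>0,
\]
where $d_h$ is the distance of the metric $2|dx|/(1-|x|^2)$.

Let $P(x,\zeta)=(1-|x|^2)|x-\zeta|^{-n}$, let $\sigma$ be the normalized measure on $\mathbb{S}^{n-1}$, let $\ee=(0,\dots,0,1)$, and let $U$ be the Poisson integral of $\operatorname{sgn}\zeta_n$. With $r=\tanh(d/4)$, the points
\[
x_\rho=\frac{\rho+r}{1+\rho r}\,\ee,\qquad y_\rho=\frac{\rho-r}{1-\rho r}\,\ee,\qquad 0\le\rho<1,
\]
have hyperbolic distance $d$ and hyperbolic midpoint $\rho\ee$. Put
\begin{gather*}
\Phi_d(\rho)=\int_{\mathbb{S}^{n-1}}|P(x_\rho,\zeta)-P(y_\rho,\zeta)|\,d\sigma(\zeta),\\
W=\int_0^1(1-t^2)^{\frac{n-3}2}dt,\qquad
C_\pm(d)=e^{\pm\frac{n-1}{2n}d}\sqrt{\frac{\sinh(d/n)}{\sinh d}}.
\end{gather*}

\begin{theorem}\label{thm:main}
For $n\ge4$ there are numbers $0<d_n<d_n^*$, given by \eqref{eqn:dn} and \eqref{eqn:dnstar} below, for which the following holds.
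\begin{enumerate}
\item[(i)] If $n=2$, or if $n\ge4$ and $d\le d_n$, then
\[
\Omega_n(d)=\Phi_d(0)=2U\bigl(\tanh(d/4)\,\ee\bigr).
\]
\item[(ii)] If $n\ge4$ and $d_n<d<d_n^*$, then $\Phi_d$ has exactly one critical point $\rho_d$ in $(0,1)$, and $\Omega_n(d)=\Phi_d(\rho_d)$. This value exceeds the expressions in \textup{(i)} and \textup{(iii)}.
\item[(iii)] If $n=3$, or if $n\ge4$ and $d\ge d_n^*$, then
\begin{equation}\label{eqn:V}
\Omega_n(d)=\frac2W\int_{C_-(d)}^{C_+(d)}(1-t^2)^{\frac{n-3}2}dt,
\end{equation}
and the supremum is not attained. In particular,
\[
\Omega_3(d)=\frac{4\sinh(d/3)}{\sqrt{3+4\sinh^2(d/3)}}.
\]
\end{enumerate}
For $n\ge4$, the supremum in \textup{(i)} or \textup{(ii)} is attained exactly when $\{x,y\}$ is an orthogonal image of $\{x_\rho,y_\rho\}$, with $\rho=0$ or $\rho=\rho_d$ respectively, and $\pm u$ is the Poisson integral of $\operatorname{sgn}(P(x,\cdot)-P(y,\cdot))$.
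\end{theorem}

Throughout, $\nu=n-1$ and $\lambda=(n-2)/2$. Define $H$ on $[0,1]$ by
\begin{equation}\label{eqn:H}
\frac1{H(C)}=\nu\int_0^1\frac{\xi^{\nu-1}\,d\xi}{\sqrt{1-(1-C^2)\xi^2}}
=\frac{\nu}{(1-C^2)^{\nu/2}}\int_C^1(1-t^2)^{\frac{n-3}2}dt .
\end{equation}
Then $d_n$ and $d_n^*$ are the unique positive roots $d$ of, respectively,
\begin{gather}
\frac{H(C)}{H'(C)}=\nu C-\frac{\lambda}{C},\qquad\text{where } C=\bigl(1+\tanh^2(d/4)\bigr)^{-1/2},\label{eqn:dn}\\
H(C_+(d))=e^{d/n}H(C_-(d)).\label{eqn:dnstar}
\end{gather}
An explicit equation for $\rho_d$ is given in Proposition \ref{pro:derivative}.

\begin{remark}
For $n\ge4$, the extremal pair is thus symmetric about the origin at short distances, leaves the symmetric position at $d_n$, and escapes to the boundary at $d_n^*$. For orientation, $d_4\approx2.17$ and $d_4^*\approx2.31$. In general $d_n=4\log n+O(1)$; see Remark \ref{rem:dn}.
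\end{remark}

The starting point of this work is the following result.

\begin{thma}[{Liu \cite[Theorem 1]{Liu22}}]
If $u\colon\ball\to(-1,1)$ is harmonic, then
\[
|\nabla u(x)|\le \frac{c_n}{1-|x|^2},\qquad x\in\ball .
\]
The best constant is $c_n=|\nabla U(0)|=2\operatorname{vol}(\mathbb{B}_{n-1})/\operatorname{vol}(\ball)$ for $n\ne3$, and $c_3=8/(3\sqrt3)$.
\end{thma}

Theorem \ref{thm:main} gives $\Omega_n(d)/d\to c_n/2$ as $d\to0$, so it contains this inequality. Our proof uses neither Theorem A nor the solution of the Khavinson conjecture \cite{Liu21} on which Theorem A rests. It also shows that the exceptional behaviour of dimension three occurs in every dimension $n\ge3$ once the points are far enough apart.

The closest two-point estimate known to us is the integrated form of Theorem A,
\begin{equation}\label{eqn:XYH}
|u(x)-u(y)|\le\frac{c_n}2\,d_h(x,y),
\end{equation}
stated for $n\neq3$ by Xu, Yu and Huo \cite{XYH}, who allow vector-valued $u$. Theorem \ref{thm:main} replaces the right-hand side by the optimal function of $d_h(x,y)$. By composing with linear functionals, the bound $\Omega_n$ also applies to harmonic maps into the unit ball of any Banach space. The case $n=2$ of Theorem \ref{thm:main} is classical, and sharp two-point bounds with one point at the origin are due to Burgeth \cite{Bur92}.

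Other developments of \cite{Liu21,Liu22} concern the gradient. Khalfallah, Mateljevi\'c and Purti\'c \cite{KMP22} disproved the conjecture of \cite{Liu22} that a factor $1-u(x)^2$ can be inserted in Theorem A for $n\ge4$. Khalfallah and Mateljevi\'c \cite{KM26} solved the Khavinson problem for $L^p$ boundary data.

\section{Outline of the proof}

By the Poisson representation, the set
\[
K(x,y)=\{(u(x),u(y)) : u\text{ harmonic on }\ball,\ |u|\le1\}
\]
is compact and convex, with support function
\[
(\xi_1,\xi_2)\mapsto\|\xi_1P(x,\cdot)+\xi_2P(y,\cdot)\|_{L^1(\sigma)} .
\]
For $x\ne y$, the largest value of $u(x)-u(y)$ is $\|P(x,\cdot)-P(y,\cdot)\|_1$. It is attained only by the Poisson integral of $\operatorname{sgn}(P(x,\cdot)-P(y,\cdot))$. For $n=2$, conformal invariance lets us take $x=-y=r\ee$, and the theorem follows. From now on $n\ge3$.

The first step is a substitute for conformal invariance.

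\begin{theorem}\label{thm:reduction}
Let $d_h(x,y)=d>0$ and $|x|\ge|y|$. Define $\rho$ by
\[
\frac{1+\rho r}{1-\rho r}=\Bigl(\frac{1-|y|^2}{1-|x|^2}\Bigr)^{1/2}.
\]
Then $0\le\rho<1$ and $K(x,y)\subset K(x_\rho,y_\rho)$. Moreover, $\|P(x,\cdot)-P(y,\cdot)\|_1<\Phi_d(\rho)$ unless $(x,y)$ is an orthogonal image of $(x_\rho,y_\rho)$.
\end{theorem}

Hence $\Omega_n(d)=\sup\Phi_d$. To study $\Phi_d$, put $\delta=d/2$ and use the parameter $\ell\in[0,d/n]$ defined by $\rho r=\tanh(n\ell/4)$. Set
\begin{equation}\label{eqn:DE}
\Gamma=\cosh\ell-\frac{\cosh\lambda\ell}{\cosh\delta},\qquad
E=\frac{\sqrt{2\Gamma}}{\sinh\delta},\qquad
D=\frac E\Gamma\Bigl(\cosh\delta-\cosh\frac{n\ell}2\Bigr),
\end{equation}
and
\begin{gather*}
C_1=\tfrac12\bigl(De^{\ell/2}+Ee^{\nu\ell/2}\bigr),\qquad
C_2=\tfrac12\bigl(De^{-\ell/2}+Ee^{-\nu\ell/2}\bigr),\\
\Delta(d,\ell)=e^{-\ell/2}H(C_1)-e^{\ell/2}H(C_2).
\end{gather*}
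At $\ell=d/n$ we have $D=0$ and $E^2=4\sinh\ell/\sinh n\ell$, so $C_1=C_+(d)$ and $C_2=C_-(d)$.

\begin{proposition}\label{pro:derivative}
We have $0<C_2<C_1\le1$ for $0<\ell\le d/n$. For $0<\rho<1$, the derivative $\Phi_d'(\rho)$ is a negative multiple of $\Delta(d,\ell)$. As $\rho\to1$, $\Phi_d(\rho)$ tends to the right-hand side of \eqref{eqn:V}.
\end{proposition}

\begin{proposition}\label{pro:H}
Let $n\ge4$. On $[0,1]$,
\[
H'>0,\qquad H''>0,\qquad H'''<0,\qquad (H^2)'''>0,
\]
and $\alpha(C):=H(C)/H'(C)-C$ decreases from $W$ to $2/\nu$.
\end{proposition}

The main difficulty lies in the next statement.

\begin{proposition}\label{pro:crossing}
Let $n\ge4$.
\begin{enumerate}
\item[(a)] If $\Delta(d,\ell)=0$ and $0<\ell\le d/n$, then $\partial_\ell\Delta(d,\ell)>0$.
\item[(b)] The function $\ell\mapsto\Delta(n\ell,\ell)$ has negative derivative at each positive zero.
\end{enumerate}
\end{proposition}

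\begin{proof}[Deduction of Theorem \ref{thm:main}]
Put
\begin{equation}\label{eqn:aM}
a=\frac{E\sinh\lambda\ell}{2\sinh(\ell/2)},\qquad
M=\frac12\Bigl(D+E\,\frac{\sinh(\nu\ell/2)}{\sinh(\ell/2)}\Bigr),
\end{equation}
so that
\begin{equation}\label{eqn:CaM}
C_1=Me^{\ell/2}-a,\qquad C_2=Me^{-\ell/2}-a .
\end{equation}
Write the secant of $H$ through $C_2$ and $C_1$ as $C\mapsto m\,(C+\alpha(C_2,C_1))$. For the tangent this gives $\alpha(C,C)=\alpha(C)$. Then
\begin{equation}\label{eqn:sign}
\Delta=2m\sinh(\ell/2)\,\bigl(a-\alpha(C_2,C_1)\bigr).
\end{equation}

If $n=3$, then $H(C)=(1+C)/2$, so $\alpha\equiv1$, whereas $a=E/2<C_1\le1$. Thus $\Delta<0$ and $\Phi_d$ is strictly increasing. This gives (iii) for $n=3$.

Let $n\ge4$. At $\ell=0$ we have $C_1=C_2=C:=(1+r^2)^{-1/2}$ and $a=\lambda(2C-1/C)$. As $d$ runs through $(0,\infty)$, this value of $a$ decreases from $\lambda$ to $0$, while $\alpha(C)$ increases from $2/\nu<\lambda$. So \eqref{eqn:dn} has a unique root $d_n$. For $d\neq d_n$ and small $\ell>0$, $\Delta(d,\ell)$ has the sign of $d_n-d$.

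At $\ell=d/n$ we have $a\to(n-2)/\sqrt n\ge1>W$ as $d\to0$, so $\Delta>0$ for small $d$. On the other hand, $\Delta<0$ as soon as $e^\ell H(0)>1$. By Proposition \ref{pro:crossing}(b), \eqref{eqn:dnstar} has a unique positive root $d_n^*$, and $\Delta(d,d/n)$ has the sign of $d_n^*-d$.

By Proposition \ref{pro:crossing}(a), $\Delta(d,\cdot)$ can vanish on $(0,d/n]$ only by crossing zero upwards. There are three cases.

If $d<d_n$, then $\Delta>0$ on $(0,d/n]$. For $d=d_n$, continuity gives $\Delta\ge0$, and therefore again $\Delta>0$ on $(0,d/n]$. So $\Phi_d$ is strictly decreasing for $d\le d_n$, and $d_n<d_n^*$.

If $d>d_n^*$, then $\Delta<0$ on $(0,d/n]$. For $d=d_n^*$ we get $\Delta\le0$, and therefore $\Delta<0$ on $(0,d/n)$. So $\Phi_d$ is strictly increasing for $d\ge d_n^*$.

If $d_n<d<d_n^*$, then $\Delta$ has exactly one zero in $(0,d/n)$, and this zero gives the strict maximum of $\Phi_d$.

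Theorem \ref{thm:reduction} and Proposition \ref{pro:derivative} now give all the assertions.
\end{proof}

\section{The proof of Theorem \ref{thm:reduction}}

Let $\langle\cdot\rangle$ denote the mean over $\eta\in[-1,1]$ with weight $(1-\eta^2)^{\lambda-1}$. This is the distribution of one coordinate on $\mathbb{S}^{n-2}$.

\begin{lemma}\label{lem:S}
The function
\[
S(\chi)=\frac{\langle(\chi+\eta\sqrt{\chi^2-1})^{-\lambda}\rangle}{\langle(\chi+\eta\sqrt{\chi^2-1})^{-\lambda-1}\rangle}
\]
is positive, decreasing and convex on $[1,\infty)$.
\end{lemma}

\begin{proof}
Since the weight is even, $S$ is smooth up to $\chi=1$, and $S(1)=1$. Integrating $\partial_\eta[(1-\eta^2)^\lambda(X+\eta)^{-\lambda-1}]$ over $[-1,1]$ shows that $F(X)=\langle(X+\eta)^{-\lambda}\rangle$ satisfies
\[
(X^2-1)F''+2XF'=\lambda(\lambda-1)F,\qquad X>1 .
\]
For $\chi=X/\sqrt{X^2-1}$ we have $S(\chi)=-\lambda F/(\sqrt{X^2-1}\,F')$. This yields the first of the following equations, and differentiation yields the others:
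\begin{align*}
(\chi^2-1)S'&=\lambda-\chi S-(\lambda-1)S^2,\\
(\chi^2-1)S''&=-\bigl(3\chi+2(\lambda-1)S\bigr)S'-S,\\
(\chi^2-1)S'''&=-\bigl(5\chi+2(\lambda-1)S\bigr)S''-2S'\bigl(2+(\lambda-1)S'\bigr).
\end{align*}
Hence $S'(1)=-1/(2\lambda+1)$ and $S''(1)>0$. Suppose there is a first point $\chi_0>1$ where $S'<0$ or $S''>0$ fails. If $S'(\chi_0)=0$, the second equation gives $S''(\chi_0)<0$, which is impossible. So $S''(\chi_0)=0$ and $S'(1)\le S'(\chi_0)<0$. The third equation then gives $S'''(\chi_0)>0$, which is also impossible.
\end{proof}

\subsection*{Step 1}
We begin with a M\"obius substitution, as is usual in the Khavinson problem (see \cite{Liu21,KM26}). Let $\varphi_b$ be the M\"obius involution of $\ball$ exchanging $0$ and $b$,
\[
\varphi_b(z)=\frac{(1-|b|^2)(b-z)+|b-z|^2b}{[z,b]^2},\qquad [z,b]^2=1-2z\cdot b+|z|^2|b|^2 .
\]
Its conformal factor is $|\varphi_b'(z)|=(1-|b|^2)/[z,b]^2$, and it satisfies
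\[
1-|\varphi_b(z)|^2=|\varphi_b'(z)|(1-|z|^2),\qquad
|\varphi_b(z)-\varphi_b(\zeta)|^2=|\varphi_b'(z)||\varphi_b'(\zeta)||z-\zeta|^2 .
\]
Consequently
\begin{equation}\label{eqn:mobius}
P(\varphi_b(z),\varphi_b(\zeta))\,d\sigma(\varphi_b(\zeta))
=\Bigl(\frac{[z,b]}{|\zeta-b|}\Bigr)^{2\lambda}P(z,\zeta)\,d\sigma(\zeta).
\end{equation}
Let $b=(b',b_n)$ be the hyperbolic midpoint of $x$ and $y$. After a rotation, $x=\varphi_b(r\ee)$ and $y=\varphi_b(-r\ee)$.

We move $b$ to the axis by deforming the quadratic $Q(z)=[z\ee,b]^2$, $z\in\mathbb{R}$, without changing its values at $\pm r$. The function
\[
\beta(\epsilon)=(1+\epsilon r^2)(|b|^2-\epsilon)-b_n^2
\]
has negative derivative for $\epsilon\ge0$ and a zero $\epsilon_0\in[0,|b|^2]$. For $0\le\epsilon\le\epsilon_0$ choose $b_\epsilon\in\ball$ with last coordinate $b_n/(1+\epsilon r^2)$ and with $|b_\epsilon'|=\sqrt{\beta(\epsilon)}/(1+\epsilon r^2)$, taking $b_0=b$. Then
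\[
Q(z)-\epsilon(z^2-r^2)=(1+\epsilon r^2)[z\ee,b_\epsilon]^2 .
\]
The point $b_{\epsilon_0}$ lies on the axis. Since $Q(r)/Q(-r)=(1-|y|^2)/(1-|x|^2)$, it equals $-\rho\ee$. So $0\le\rho<1$, and $\varphi_{b_{\epsilon_0}}$ sends $r\ee$ and $-r\ee$ to $-x_\rho$ and $-y_\rho$.

Let $N_\epsilon$ be the support function of $K(\varphi_{b_\epsilon}(r\ee),\varphi_{b_\epsilon}(-r\ee))$. It suffices to prove that $\partial_\epsilon N_\epsilon\ge0$ and $\partial_\epsilon N_\epsilon(1,-1)>0$ for $0<\epsilon<\epsilon_0$.

\subsection*{Step 2}
Write $t=\zeta_n$, $d\sigma(t)=(2W)^{-1}(1-t^2)^{\frac{n-3}2}dt$ and $P_\pm(t)=Q(\pm r)^\lambda P(\pm r\ee,\zeta)$. By \eqref{eqn:mobius},
\[
N_\epsilon(\xi_1,\xi_2)=\int_{-1}^1|\xi_1P_++\xi_2P_-|\,h\,d\sigma(t),\qquad h=\langle(A+B\eta)^{-\lambda}\rangle,
\]
where
\[
A=1+|b|^2-\epsilon(1-r^2)-2b_nt,\qquad B=2\sqrt{\beta(\epsilon)(1-t^2)} .
\]
Let $Y=\sqrt{A^2-B^2}>0$ and $g=-\beta'/(2\beta)>0$. Since $\partial_\epsilon B=-gB$,
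\[
\partial_\epsilon h=\lambda\,\langle(A+B\eta)^{-\lambda-1}\rangle\,\bigl\{1-r^2+g\,\bigl(YS(A/Y)-A\bigr)\bigr\}.
\]
As a polynomial in $t$, $Y^2$ has degree at most two and is nonnegative on all of $\mathbb{R}$. So $Y$ is convex in $t$. By Lemma \ref{lem:S}, $YS(A/Y)$ is jointly convex in $(A,Y)$ and increasing in $Y$. Hence the expression in braces is convex in $t$. At $t=\pm1$ it equals $1-r^2>0$.

Since $N_\epsilon(1,0)=N_\epsilon(0,1)=1$, we also have
\begin{equation}\label{eqn:moments}
\int_{-1}^1P_\pm\,\partial_\epsilon h\,d\sigma(t)=0 .
\end{equation}
So there are $-1<t_1<t_2<1$ such that $\partial_\epsilon h$ is negative on $(t_1,t_2)$ and positive off $[t_1,t_2]$.

\subsection*{Step 3}
We finish with the sign-change argument of Karlin and Novikoff \cite{KN63}. The ratio $\Lambda=P_+/P_-$ is strictly increasing in $t$. Let $f(\Lambda)=|\xi_1\Lambda+\xi_2|$, and let $f_0$ be the affine function that agrees with $f$ at $\Lambda(t_1)$ and $\Lambda(t_2)$. By \eqref{eqn:moments},
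\[
\partial_\epsilon N_\epsilon(\xi_1,\xi_2)=\int_{-1}^1\bigl(f(\Lambda)-f_0(\Lambda)\bigr)P_-\,\partial_\epsilon h\,d\sigma(t).
\]
The integrand is nonnegative because $f$ is convex. The function $P_+-P_-$ changes sign, since its integral against $h\,d\sigma$ vanishes. So for $(\xi_1,\xi_2)=(1,-1)$ the function $f$ is not affine on the range of $\Lambda$, and the integral is positive. \qed

\section{The proof of Proposition \ref{pro:derivative}}

In this section we identify points of the axis with real numbers and write $x=x_\rho$, $y=y_\rho$, where $0<\rho<1$. Put $P(z,t)=(1-z^2)(1-2zt+z^2)^{-n/2}$. The ratio $P(x,t)/P(y,t)$ is strictly increasing in $t$ and equals $1$ at a single point $t_0\in(-1,1)$. For $z\in\{x,y\}$ let
\[
D_z=\sqrt{1-2zt_0+z^2},\qquad E_z=\frac{1-z^2}{D_z},\qquad C_z=\frac{D_z+E_z}2=\frac{1-zt_0}{D_z}.
\]

\subsection*{Step 1}
We show that $C_y=C_1$ and $C_x=C_2$. Since $(1-y^2)/(1-x^2)=e^{n\ell}$ and $P(x,t_0)=P(y,t_0)$, there are $D,E>0$ with
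\[
D_y=De^{\ell/2},\quad D_x=De^{-\ell/2},\quad E_y=Ee^{\nu\ell/2},\quad E_x=Ee^{-\nu\ell/2}.
\]
The condition $d_h(x,y)=2\delta$ gives $x-y=DE\sinh\delta$ and $1-xy=DE\cosh\delta$. With $X=\cosh\delta-\cosh(n\ell/2)$, we obtain
\[
(x-y)^2=2DEX,\qquad x^2-y^2=2DE\sinh(n\ell/2).
\]
Thus $DE=2X/\sinh^2\delta$. The identity $xD_y^2-yD_x^2=(x-y)(1-xy)$ becomes $D\Gamma=EX$. These two relations show that $D$ and $E$ are given by \eqref{eqn:DE}.

Take $\zeta\in\mathbb{S}^{n-1}$ with $\zeta_n=t_0$. Then $C_z=\cos\theta_z$, where $\theta_z\in(-\pi/2,\pi/2)$ is the signed angle at $\zeta$ between the rays to $0$ and to $z\ee$. In particular $0<C_2<C_1\le1$.

For later use, let $\psi=\theta_x-\theta_y$. Since $(x-y)^2=2D^2\Gamma$, the law of cosines gives $\cos\psi=\cosh\ell-\Gamma$. Since $|\theta_y|<\theta_x<\pi/2$, we have $-\psi/2<\theta_y<\pi/2-\psi$. Hence
\begin{equation}\label{eqn:angle}
\cos\psi=\frac{\cosh\lambda\ell}{\cosh\delta},\qquad C_1\ge\min\{\cos(\psi/2),\,\sin\psi\}.
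\end{equation}
By continuity, \eqref{eqn:angle} and the bound $C_1\le1$ persist at $\ell=d/n$.

\subsection*{Step 2}
If $z=\tanh(s/2)$ and $t=\tanh\tau$, then $P(z,t)\,d\sigma(t)=p(s,\tau)\,d\tau$, where
\[
p(s,\tau)=\frac{\cosh^{2\lambda}(s/2)}{2W\cosh^{\lambda+1}(s-\tau)\cosh^\lambda\tau},\qquad
(\partial_s+\partial_\tau)p=\lambda(z-t)p .
\]
With $\rho=\tanh(v/2)$ we have
\[
\Phi_d(\rho)=2\int_{\mathbb{R}}\bigl(p(v+\delta,v+\tau)-p(v-\delta,v+\tau)\bigr)_+\,d\tau .
\]
By dominated convergence,
\[
\frac{\partial\Phi_d}{\partial v}=2\lambda(R_y-R_x),\qquad R_z:=\int_{t_0}^1(t-z)P(z,t)\,d\sigma(t).
\]
The function $\xi=\sqrt{(1-t^2)/(1-2zt+z^2)}$ satisfies
\[
\frac{\xi^{\nu-1}}{\sqrt{1-z^2\xi^2}}\,\frac{d\xi}{dt}=-\frac{(t-z)(1-t^2)^{\frac{n-3}2}}{(1-2zt+z^2)^{n/2}},
\]
and $z^2\xi^2=1-C_z^2$ at $t=t_0$. So \eqref{eqn:H} gives
\begin{equation}\label{eqn:R}
R_z=\frac{(1-t_0^2)^{\nu/2}P(z,t_0)}{2\nu W}\cdot\frac{D_z}{H(C_z)} .
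\end{equation}
The first factor is the same for $z=x$ and $z=y$. Therefore $R_y-R_x$ is a negative multiple of $\Delta(d,\ell)$.

\subsection*{Step 3}
Split the numerator of $P$ as $1-z^2=(1-zt)+z(t-z)$. In the first part use $(t-z)/\sqrt{1-2zt+z^2}$ as the variable of integration, and to the second apply \eqref{eqn:R}. For $z>0$ this gives
\[
\int_{t_0}^1P(z,t)\,d\sigma(t)=J\Bigl(\frac{C_z-D_z}{z}\Bigr)+z^{2-n}J(C_z),\qquad J(C):=\int_C^1d\sigma(t).
\]
As $\rho\to1$ we have $x,y\to1$ and $D\to0$. Hence $\Phi_d(\rho)\to4J(C_-(d))-4J(C_+(d))$, which is the right-hand side of \eqref{eqn:V}. \qed

\section{The proof of Proposition \ref{pro:H}}

By \eqref{eqn:H}, $H$ is smooth on $[0,1]$, $H(0)=1/(\nu W)$, $H(1)=1$, $H'>0$ on $(0,1]$, and
\[
(1-C^2)H'=\nu H(H-C).
\]
This equation gives $H'(0)>0$, $\alpha(0)=W$ and $\alpha(1)=2/\nu$. Put
\[
q=H/H'=C+\alpha,\qquad \kappa=HH''/H'^2=-\alpha' .
\]
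Differentiating $1-C^2=\nu q(H-C)$ and eliminating $H-C$, we get the first of the following identities. The others follow by differentiation:
\begin{align}
(1-C^2)\kappa&=2-\nu\alpha^2-(\nu-2)\alpha C,\label{eqn:k0}\\
(1-C^2)\kappa'&=\nu(2\alpha+C)\kappa-(\nu-2)\alpha,\label{eqn:k1}\\
(1-C^2)\kappa''&=\bigl(2\nu\alpha+(\nu+2)C\bigr)\kappa'+2\kappa(\nu-1-\nu\kappa).\label{eqn:k2}
\end{align}

By \eqref{eqn:k1}, $\kappa(1)>0$. At a largest zero of $\kappa$ in $[0,1)$ we would have $\alpha>0$, and so $\kappa'<0$ by \eqref{eqn:k1}, which is impossible. Thus $\kappa>0$, so $H''>0$ and $\alpha$ decreases.

The function $\kappa_*=(\nu-2)\alpha/(\nu(2\alpha+C))$ has negative derivative, and $\kappa_*(1)=\kappa(1)$. If $\kappa\ge\kappa_*$ at some point of $[0,1)$, then by \eqref{eqn:k1} the difference $\kappa-\kappa_*$ increases strictly from there on, a contradiction. So
\begin{equation}\label{eqn:kstar}
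\kappa<\kappa_*<\tfrac12\quad\text{and}\quad\kappa'<0\qquad\text{on }[0,1).
\end{equation}

Next let $Z=q\kappa'+2\kappa$. By \eqref{eqn:k2} and \eqref{eqn:kstar}, $(1-C^2)\kappa''<\nu Z$ on $[0,1]$. So $Z(1)>0$. At a largest zero of $Z$ we would have $\kappa''<0$ and $Z'=q\kappa''+(3-\kappa)\kappa'<0$, which is impossible. Thus $Z>0$. Finally,
\[
\frac{H'''}{H''}=\frac{\kappa'}\kappa-\frac{1-2\kappa}q<0,\qquad
\frac{(H^2)'''}{2HH''}=\frac{Z+2\kappa^2}{q\kappa}>0 .
\]
This proves Proposition \ref{pro:H}. \qed

\begin{remark}\label{rem:dn}
Equation \eqref{eqn:dn} says that $\lambda/\cosh(d_n/2)=C\alpha(C)$, where $1/\sqrt2<C<1$. By \eqref{eqn:k0} and the bound $\alpha\ge2/\nu$, the right-hand side lies between $\sqrt2/\nu$ and $2/(\nu-2)$. Hence $d_n=4\log n+O(1)$.
\end{remark}

We shall use these facts in the following integrated form.

\begin{lemma}\label{lem:secant}
Let $n\ge4$ and $0<C_2<C_1\le1$. Write $H_i=H(C_i)$ and $H_i'=H'(C_i)$, and let $m(C+a)$ be the secant of $H$ through $C_2$ and $C_1$. Then
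\begin{gather}
0\le2m-H_1'-H_2'\le\frac{H_1-H_2}{H_1+H_2}\,(H_1'-H_2'),\label{eqn:sec1}\\
ma\Bigl(\frac{H_2'}{H_2}-\frac{H_1'}{H_1}\Bigr)\ge\mu\,(H_1'-H_2'),\qquad
\mu:=\frac{n^2+3}{(n-3)(n+1)}.\label{eqn:sec2}
\end{gather}
\end{lemma}

\begin{proof}
The trapezoid inequality for the concave function $H'$ gives $2m\ge H_1'+H_2'$. For the convex function $(H^2)'$ it gives $m(H_1+H_2)\le H_1H_1'+H_2H_2'$. Together these are \eqref{eqn:sec1}.

Since $\alpha/q$ decreases to $2/(\nu+2)$, \eqref{eqn:kstar} gives
\[
\frac\kappa{1-\kappa}\le\frac{(\nu-2)\alpha}{\nu q+2\alpha}\le\frac{\alpha}{\mu q},
\qquad\text{and so}\qquad
\mu H''\le(H-CH')\,\frac{1-\kappa}{q^2}.
\]
The function $H-CH'$ decreases, while $(1-\kappa)C^2/q^2$ increases. The mean of $H-CH'$ on $[C_2,C_1]$ with weight $C^{-2}$ is
\[
\frac{H_2/C_2-H_1/C_1}{1/C_2-1/C_1}=ma .
\]
Chebyshev's integral inequality for this weight therefore yields
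\[
\mu\,(H_1'-H_2')\le ma\int_{C_2}^{C_1}\frac{1-\kappa}{q^2}\,dC .
\]
Since $q'=1-\kappa$, this is \eqref{eqn:sec2}.
\end{proof}

\section{The proof of Proposition \ref{pro:crossing}}

Put $c=\cosh\ell$ and $\vartheta=\tanh(\ell/2)$. A dot denotes differentiation in $\ell$, with $d$ fixed in part (a) and with $d=n\ell$ in part (b).

\subsection*{Step 1}
At a zero of $\Delta$ with $\ell>0$, \eqref{eqn:sign} gives $a=\alpha(C_2,C_1)$. So $H_1=mMe^{\ell/2}$ and $H_2=mMe^{-\ell/2}$. Differentiating with the help of \eqref{eqn:CaM}, we find
\[
\dot\Delta=mM\Bigl(\frac{H_2'}{H_2}-\frac{H_1'}{H_1}\Bigr)\dot a+(H_1'-H_2')\dot M-\frac M2(2m-H_1'-H_2').
\]
By Lemma \ref{lem:secant},
\begin{equation}\label{eqn:key}
\frac{\dot\Delta}{M(H_1'-H_2')}=\mu_*\frac{\dot a}a+\frac{\dot M}M-\frac{\vartheta_*}2
\qquad\text{with }\mu_*\ge\mu,\quad0\le\vartheta_*\le\vartheta .
\end{equation}

Along $d=n\ell$ we have
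\[
M^2=\frac{2\coth(\ell/2)\sinh^2(\nu\ell/2)}{\sinh n\ell},\qquad\frac aM=\frac{\sinh\lambda\ell}{\sinh(\nu\ell/2)}.
\]
Since $t\coth t$ increases, $a/M$ decreases. For the same reason,
\[
\frac{2\dot M}M=\nu\coth\frac{\nu\ell}2-n\coth n\ell-\frac1{\sinh\ell}<\frac n{\sinh n\ell}-\frac1{\sinh\ell}<0 .
\]
So $\dot M<0$ and $\dot a<0$, and \eqref{eqn:key} proves part (b).

\subsection*{Step 2}
From now on $d$ is fixed. Introduce the positive quantities
\[
w=\frac{\sinh\lambda\ell}{\vartheta},\qquad k=\frac{\cosh\lambda\ell}w,\qquad
s=\frac{\cosh\delta-\cosh\lambda\ell}{w},\qquad j=2k+s,
\]
and put
\[
G=\frac1\vartheta\Bigl(\lambda\coth\lambda\ell-\frac1{\sinh\ell}\Bigr),\qquad
\gamma=\frac{j-\lambda}{2\,(cs+(c-1)k)} .
\]
Formulas \eqref{eqn:DE} and \eqref{eqn:aM} become
\[
\Gamma=\frac{cs+(c-1)k}{k+s},\qquad a=\frac{Ew}{2\cosh(\ell/2)},
\]
\[
M=\frac{E\,(\cosh\delta-\cosh\lambda\ell)(\cosh\delta+\cosh\lambda\ell+w)}{2\Gamma\cosh\delta}.
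\]
We have $\dot w=\vartheta Gw$, $\partial_\ell\cosh\lambda\ell=\lambda\vartheta w$ and $\dot E/E=\dot\Gamma/(2\Gamma)=\vartheta(\frac12+\gamma)$. Hence
\[
\frac{\dot a}a=\vartheta(G+\gamma),\qquad
\frac{\dot M}M=\vartheta\Bigl(-\frac12-\gamma-\frac\lambda s+\frac{G+\lambda}{1+j}\Bigr).
\]
By \eqref{eqn:key}, it suffices to prove that at a zero of $\Delta$ we have $G+\gamma>0$ and
\begin{equation}\label{eqn:Psi}
\Psi:=(\mu-1)\,s(G+\gamma)+s(G-1)+\frac{s(G+\lambda)}{1+j}-\lambda>0 .
\end{equation}

\subsection*{Step 3}
We collect the restrictions on the parameters at such a zero. The condition $\cosh\delta\ge\cosh(n\ell/2)$ reads
\begin{equation}\label{eqn:constraint}
s\ge(k+1)(c-1).
\end{equation}
The number $k=\vartheta\coth\lambda\ell$ decreases in $\lambda$. For $\lambda=1$ it equals $\frac c{c+1}\le\frac12+\frac14(c-1)$. For $\lambda=\frac32$ it equals $\frac{2c-1}{2c+1}\le\frac13+\frac49(c-1)$. Using \eqref{eqn:constraint} when $k\ge\frac12$ and when $k\ge\frac13$, respectively, we obtain
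\begin{equation}\label{eqn:k}
k\le\frac12+\frac s6\quad(n\ge4),\qquad k\le\frac{1+s}3\quad(n\ge5).
\end{equation}

The function $H$ is increasing and convex, so $\alpha(\cdot,\cdot)$ decreases in each variable. Thus
\begin{equation}\label{eqn:aW}
a\le\alpha(0,C_1)\le W .
\end{equation}
Here $W$ decreases in $n$ and equals $\frac\pi4,\frac23,\frac{3\pi}{16}$ for $n=4,5,6$. From $\sinh^2\delta=w^2(sj+\vartheta^2)$ we get
\begin{equation}\label{eqn:a2}
\frac1{a^2}=(j+s)\,\frac{sj+\vartheta^2}{s+j\vartheta^2}\le(j+s)\max\{j,1/j\}.
\end{equation}
We have $j\ge1$. For $n=4$ this follows from $k\ge\frac12$. For $n\ge5$, $j<1$ would give $a^{-2}<2$, against \eqref{eqn:aW}. Hence
\begin{equation}\label{eqn:j}
j(j+s)\ge a^{-2}.
\end{equation}

If $s<k/4$, then \eqref{eqn:k} gives $k\le\frac{12}{23}$. In that case
\[
j(j+s)<\frac{45}8k^2\le\frac{810}{529}<\frac{16}{\pi^2},
\]
which contradicts \eqref{eqn:aW} and \eqref{eqn:j}. So in \eqref{eqn:angle} we have $0<\cos\psi=k/(k+s)\le\frac45$. Therefore $C_1\ge\frac35$ and
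\begin{equation}\label{eqn:a35}
a\le\alpha(0,\tfrac35).
\end{equation}

\subsection*{Step 4: the case $n=4$}
Here $1/H(0)=\frac{3\pi}4$ and $1/H(\frac12)=\frac{4\pi}{3\sqrt3}-1$. By \eqref{eqn:a35},
\[
a\le\alpha(0,\tfrac12)=\frac{H(0)}{2(H(\frac12)-H(0))}<0.76 .
\]
Since $j=1+\vartheta^2+s$, \eqref{eqn:a2} gives
\[
1.73<a^{-2}=(1+s)\Bigl(1+\frac{2s}{1+\vartheta^2}\Bigr)\le(1+s)(1+2s),
\]
so $s>0.21$. Also $G=1$, $\gamma=1/(2c)$ and $\mu=19/5$; in particular $G+\gamma>0$. By \eqref{eqn:constraint} and \eqref{eqn:k}, $c\le1+\frac23s$ and $1+j\le2+\frac43s$. Hence
\[
\Psi\ge\frac{14}5s+\frac{36s}{5(3+2s)}-1>0.588+0.44-1>0 .
\]

\subsection*{Step 5: the case $n\ge5$}
For $n=5$ we have $H(C)=\frac{3(1+C)^2}{4(2+C)}$, and \eqref{eqn:a35} gives $a\le\frac{13}{21}$. For $n\ge6$ the same bound follows from \eqref{eqn:aW}. By \eqref{eqn:k} and \eqref{eqn:j},
\[
\frac{(2+5s)(2+8s)}9\ge j(j+s)\ge\frac{441}{169}.
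\]
The left-hand side equals $\frac{1900}{729}<\frac{441}{169}$ at $s=\frac49$. So $s>\frac49$. Moreover $j+\frac s2\ge\sqrt{j(j+s)}>\frac32$.

For fixed $\ell$, $G$ is convex in $\lambda$. It equals $1$ at $\lambda=1$ and $\frac32+\frac1{2c+1}$ at $\lambda=\frac32$. Since $\lambda\ge\frac32$ and $c\le1+s$,
\[
s(G-1)\ge(\lambda-1)\Bigl(s+\frac{2s}{3+2s}\Bigr)\ge\frac23(\lambda-1).
\]
Next, $s\gamma\ge\min\{0,\frac12(j-\lambda)\}\ge\frac34-\frac s4-\frac\lambda2$. So
\[
s(G+\gamma)\ge\frac34s+\frac\lambda6+\frac1{12}\ge\frac{n+3}{12}>0 .
\]
It follows that
\[
(\mu-1)\,s(G+\gamma)\ge\frac{(n+3)^2}{6(n-3)(n+1)}>\frac16+\frac4{3(n-3)}.
\]
Finally, $1+j\le\frac53(1+s)$ by \eqref{eqn:k}. Hence
\[
\frac{s(G+\lambda)}{1+j}\ge\frac35\cdot\frac{\frac23(\lambda-1)+(\lambda+1)s}{1+s}\ge\frac{6(5\lambda-1)}{65},
\]
because the middle expression increases with $s$. Adding these estimates in \eqref{eqn:Psi} gives
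\[
\Psi>\frac4{3(n-3)}+\frac{5(n-3)}{78}-\frac{103}{195}\ge2\sqrt{\frac{10}{117}}-\frac{103}{195}>0.58-0.53>0 .
\]
This proves part (a), and with it Theorem \ref{thm:main}. \qed

\end{document}
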